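# The centaur-algebra with interacting matter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aguilar-Gutierrez, Bahiru and Espíndola argued that the type II$_\infty$ algebra of an asymptotically AdS spacetime becomes type II$_1$ under a $T\overline T$ deformation, and for an infalling observer. They assumed that the matter stress tensor is a bounded function and that the observer meets no matter. We remove both assumptions. For an unbounded, operator-valued stress tensor we give a necessary and sufficient condition for the transition, and evaluate it in closed form for conformal matter. Our main result concerns an observer whose clock exchanges energy with the fields, through a bounded interaction that is quasi-local in clock time and need never switch off. At every coupling strength, the sector in which the clock keeps running is nonzero and its algebra is a type II$_1$ factor. Its maximal entropy obeys optimal two-sided bounds. If the rate of the clock stays positive, this sector is the whole system, the interaction can be removed by an inner unitary, and the maximal entropy is exactly that of the free observer.

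## 1 Introduction

Quantum fields outside a horizon generate a type III$_1$ von Neumann algebra, which has no trace. Including the gravitational constraint for time translations replaces it by a crossed product of type II$_\infty$, in which entropies can be defined [1, 2]. If the fields are dressed to a clock whose energy is bounded below, the result is a type II$_1$ factor, which has a state of maximal entropy [3].

Ref. [4] proposed two ways of passing from type II$_\infty$ to type II$_1$ in asymptotically AdS spacetimes. One is a $T\overline T$ deformation of the centaur geometry [5], where reality of the deformed spectrum bounds the energy from above. The other dresses the fields to a probe black hole that falls in from the boundary [6]. Both arguments restrict the matter. The first takes the stress tensor at the cutoff to be a bounded function, and the second assumes that the probe absorbs nothing. Lifting these restrictions was left open in [4], with the suggestion that an absorbing probe could have a type II$_\infty$ algebra.

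The observer construction has been extended to general subregions [7], to general quantum reference frames and several clocks [8, 9], and to larger symmetry groups [10]. The finiteness criteria of [8, 9] concern a constraint with no interaction term between the clock and the fields. The closest work that we know is Cirafici's [11]. It finds a type II$_1$ algebra for a coupled observer by applying the crossed product to a perturbed KMS state, and notes that this formalism does not compare the entropies of the coupled and uncoupled algebras. Interacting clocks in quantum mechanics were studied in [12]. The centaur algebra was revisited in [13], and the algebras of JT gravity beyond the semiclassical limit are treated in [14].

In this work we settle both questions of [4] at the semiclassical level. For the $T\overline T$ cutoff, let $W$ be the stress tensor term in the reality condition, $K$ the boost generator and $\Omega$ the thermal vector. The algebra is type II$_1$ exactly when $\|e^{-\beta(K+W)/2}\Omega\|$ is finite. For conformal matter smeared with a function $f$, this happens exactly when $1+f>0$ everywhere.

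For the observer we study the constraint $K+q+V$. Here $q$ is the energy of the clock and $V$ is an interaction that need not commute with $q$, with the clock time $T$, or with $K$. The invariant algebra is then no longer given as a crossed product. We prove that it always has a type II$_1$ summand, describing the states in which the clock keeps running. The maximal entropy of this summand satisfies
$$
0\le S_{\max}(V)-S_{\max}(0)\le \log\|R\|+\log\big\|\langle e^{-\beta V}\rangle_{\rm fields}\big\|,
\tag{1.1}
$$
where $R=1+i[V,T]$ is the rate of the clock. If $R$ is bounded below by a positive constant, the summand is the whole algebra and the first inequality is an equality. No expansion in the coupling is used.

The methods come from several places. We normalize traces through the comparison theory of Connes and Takesaki [15]. We use Kato smoothness [16] and Pearson's trace-class argument [17], which was extended to semifinite algebras in [18]. The survival of the clock at strong coupling is analogous to the survival of a chiral edge mode in the presence of disorder [19].

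**Structure:** Sec. 2 fixes the assumptions on the background and the matter. Sec. 3 collects the properties of the crossed product that we need. Sec. 4 treats the $T\overline T$ deformation, and Sec. 5 treats the interacting observer. Sec. 6 summarizes the results and their limits.

## 2 Setting

The centaur geometry is a solution of two-dimensional dilaton gravity with an AdS$_2$ boundary and a dS$_2$ interior [5]. Its static region has metric
$$
ds^2=-N(r)\,dt^2+\frac{dr^2}{N(r)},
\tag{2.1}
$$
with a horizon at inverse temperature $\beta$. As in [4], we assume that the fields in this region generate a type III$_1$ factor $\mathcal M$ on a separable Hilbert space $\mathcal H$. The thermofield double $\Omega$ is cyclic and separating, with modular operator $e^{-\beta K}$, where $K$ generates static time translations. We write $\varphi=\langle\Omega,\,\cdot\,\Omega\rangle$. The general results below use nothing else, so they also apply to higher-dimensional black holes and to the de Sitter static patch.

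Our explicit example is conformal matter with reflecting boundary conditions, unfolded to a chiral theory of central charge $c$ on the line $x\in\mathbb R$. Put $k=2\pi/\beta$ and $y=e^{kx}$. Then $\mathcal M$ is the algebra of the half-line $y>0$ in a diffeomorphism covariant net, $\Omega$ is the vacuum, and $K$ generates dilations of $y$. The assumptions above hold in this case [20].

Let $\Theta(x)$ be the stress tensor with its thermal expectation value subtracted. We use the following standard facts [21]. The stress tensor smeared with a smooth real vector field on the circle is essentially self-adjoint on the smooth vectors of $L_0$, and it generates the flow of that vector field. Diffeomorphisms are implemented by unitaries that preserve these vectors, and two diffeomorphisms that agree on $y>0$ act identically on $\mathcal M$. If $U$ implements $x\mapsto\sigma(x)$, then
$$
\langle U^*\Omega,\Theta(x)\,U^*\Omega\rangle=\frac{\pi c}{12\beta^2}\big(\sigma'(x)^2-1\big)-\frac{c}{24\pi}\{\sigma,x\},
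\tag{2.2}
$$
where $\{\sigma,x\}$ is the Schwarzian derivative.

## 3 Algebra for the undeformed geometry

The crossed product $\hat{\mathcal M}$ is generated by $\mathcal M$ and the boundary Hamiltonian $H=K+X$, where $X$ is the coordinate on an additional $L^2(\mathbb R)$. It is a type II$_\infty$ factor. Its elements are operator-valued functions of $X$, and its trace is [1, 2]
$$
\operatorname{Tr}a=\beta\int dX\,e^{\beta X}\langle\Omega,a(X)\Omega\rangle,\qquad a\ge0 .
\tag{3.1}
$$
We write $\mathbf 1(\cdots)$ for spectral projections. For any self-adjoint $A$ and any vector $\eta$, the spectral theorem gives
$$
\beta\int dX\,e^{\beta X}\langle\eta,\mathbf 1(A\le E-X)\,\eta\rangle=e^{\beta E}\,\|e^{-\beta A/2}\eta\|^2,
\tag{3.2}
$$
where both sides may be infinite.

We need three results from modular theory. All weights below are faithful, normal and semifinite.

First, suppose $e^{-i\beta tA}e^{i\beta tK}\in\mathcal M$ for all $t$. This family is then the Connes cocycle $[D\psi:D\varphi]_t$ of a unique weight $\psi$, whose modular flow is $\operatorname{Ad}e^{-i\beta tA}$ [22]. Haagerup's formula $\psi(1)=\operatorname{Tr}\mathbf 1(A+X<0)$ [23] and (3.2) give
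$$
\psi(1)=\|e^{-\beta A/2}\Omega\|^2 .
\tag{3.3}
$$
Second, two weights on a factor with the same modular flow are proportional [22]. Third, Araki's Golden–Thompson inequality [24] states that
$$
\|e^{-\beta(K+W)/2}\Omega\|^2\le\|e^{-\beta W/2}\Omega\|^2,\qquad W=W^*\in\mathcal M .
\tag{3.4}
$$
Equations (3.3) and (3.4) hold for any von Neumann algebra, with any cyclic and separating vector and its modular generator.

## 4 $T\overline T$ deformation with an unbounded stress tensor

The deformed Hamiltonian used in [4] is
$$
H^\lambda=\frac1{4\lambda}\Big(1-\sqrt{\pm1-8\sqrt{\lambda/\alpha}\;t^r_r-8\lambda H}\Big),
\tag{4.1}
$$
with $\lambda>0$, $\alpha=1/(2\pi G_N)$ and constant $t^r_r$. The sign depends on whether the cutoff lies in the AdS$_2$ or the dS$_2$ region. The energy is real when
$$
H+W\le E_*,\qquad W=\frac{t^r_r}{\sqrt{\alpha\lambda}},\qquad E_*=\pm\frac1{8\lambda}.
\tag{4.2}
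$$
We define the cutoff theory by (4.2), with $t^r_r$ now the time-smeared quantum stress tensor. More generally, let $W$ be any self-adjoint operator affiliated with $\mathcal M$ such that $K+W$ is essentially self-adjoint.

By the Trotter formula, $e^{it(K+W)}e^{-itK}$ is a strong limit of products of time translates of $e^{itW/n}$, so it lies in $\mathcal M$. Hence $P=\mathbf 1(H+W\le E_*)$ belongs to $\hat{\mathcal M}$, and the cutoff algebra is $P\hat{\mathcal M}P$. From (3.1) and (3.2),
$$
\operatorname{Tr}P=e^{\beta E_*}Z(W),\qquad Z(W)=\|e^{-\beta(K+W)/2}\Omega\|^2\in(0,\infty].
\tag{4.3}
$$
A nonzero corner of a II$_\infty$ factor is finite exactly when its identity has finite trace. Therefore *the cutoff algebra is a type II$_1$ factor if $Z(W)<\infty$, and a type II$_\infty$ factor otherwise. In the first case its maximal entropy is $\beta E_*+\log Z(W)$.*

The bound $Z(W)\le\varphi(e^{-\beta W})$ remains valid for unbounded $W$ (compare [25]). To see this, truncate $W$ at $\pm n$. The operators $K+W_n$ converge to $K+W$ on a core, hence in the strong resolvent sense, so $Z(W)\le\liminf Z(W_n)$. Now apply (3.4). In particular, any quantum energy inequality $W\ge-\text{const}$ implies type II$_1$.

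**Conformal matter.** At the cutoff, $t^r_r$ is a positive multiple of the sum of two translates of $\Theta$, plus a constant that we absorb in $E_*$. Thus $W=\int f\,\Theta\,dx$, and we allow any real $f\in C_c^\infty(\mathbb R)$. The operator $K+sW$ is essentially self-adjoint and generates the flow of $v_s\partial_x$, where $v_s=1+sf$. Let $\psi_s$ be its weight, and put $Z_s=Z(sW)=\psi_s(1)$.

Suppose that $v_s>0$. Define $\sigma_s$ by $\sigma_s'=1/v_s$, with $\sigma_s(x)=x$ for $x\ll0$. In the coordinate $y$ this map is the identity near $0$ and a dilation near $\infty$, so it extends to a diffeomorphism of the circle. Its unitary $U_s$ normalizes $\mathcal M$, and on $\mathcal M$ it conjugates the flow of $K+sW$ to that of $K$.

The vector $\Omega_s=U_s^*\Omega$ has modular generator $K_s=U_s^*KU_s$, so its state $\varphi_s$ has the same modular flow as $\psi_s$. Hence $\psi_s=Z_s\varphi_s$ with $Z_s<\infty$. For any real $r$, the chain rule for cocycles gives
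$$
[D\psi_r:D\varphi_s]_t=Z_s^{it}\,e^{-i\beta t(K+rW)}e^{i\beta t(K+sW)}
=Z_s^{it}\,e^{-i\beta t(K_s+(r-s)W)}e^{i\beta tK_s}.
\tag{4.4}
$$
The last two expressions agree because they have the same Trotter approximants. Apply (3.3) with $\Omega_s$, and then Jensen's inequality:
$$
Z_r=Z_s\,\|e^{-\beta(K_s+(r-s)W)/2}\Omega_s\|^2\ \ge\ Z_s\,e^{-\beta(r-s)\varphi_s(W)} .
\tag{4.5}
$$

On the interval where $v_s>0$, the function $\varphi_s(W)$ is continuous by (2.2). Using (4.5) in both directions then shows that $\partial_s\log Z_s=-\beta\varphi_s(W)$. Insert $\{\sigma_s,x\}=-v_s''/v_s+v_s'^2/2v_s^2$ into (2.2) and integrate by parts, using $-\int fv_s''/v_s=\int sf'^2/v_s^2$. The result is
$$
\partial_s\log Z_s=\frac{\beta c}{48\pi}\int dx\,(f'^2+k^2f^2)\,\frac{s(1+v_s)}{v_s^2}
=\partial_s\left[\frac{\beta c}{48\pi}\int dx\,\frac{s^2(f'^2+k^2f^2)}{1+sf}\right].
\tag{4.6}
$$

If $\min f>-1$, we integrate from $Z_0=1$ up to $s=1$. Otherwise put $s_*=1/|\min f|\le1$. The function $v_{s_*}$ has a zero of at least second order at a point where $f\neq0$, so $Z_s\to\infty$ as $s\uparrow s_*$. Since (4.6) is nonnegative for $0\le s<s_*$, (4.5) gives $Z_1\ge Z_s$, and therefore $Z_1=\infty$.

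We conclude that *for conformal matter the cutoff algebra is type II$_1$ if and only if $1+f>0$ everywhere, and then*
$$
S_{\max}=\beta E_*+\frac{\beta c}{48\pi}\int dx\,\frac{f'^2+(2\pi/\beta)^2f^2}{1+f}.
\tag{4.7}
$$
A nonnegative time smearing gives $f\ge0$, so the transition always occurs for such a smearing. Free energies and relative entropies of this Schwarzian form are known [26]. The derivation above is included because it also decides the type when $1+f$ fails to be positive.

## 5 The experience of an interacting observer

As in [4], the reference system of the probe supplies the extra variable of the crossed product, with its energy confined to a window. We describe it by the clock of [3]. On $L^2(\mathbb R)$ let $q$ be the energy and $T=i\,d/dq$ the clock time, so that $i[q,T]=1$. Physical states lie in the range of $\Pi=\mathbf 1(q\in I)$, where $I$ is an interval of positive length that is bounded below. It may be a half-line.

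Put $\mathcal N=\mathcal M\otimes B(L^2(\mathbb R))$. We call $V=V^*\in\mathcal N$ *admissible* for $I$ if $V=\Pi V\Pi$ and the commutators $[T,V]$ and $[T,[T,V]]$ are bounded. Define
$$
C_V=K+q+V,\qquad R=i[C_V,T]=1+i[V,T],\qquad \gamma=\|(\varphi\otimes\mathrm{id})(e^{-\beta V})\|,
\tag{5.1}
$$
and write $\alpha_t=\operatorname{Ad}e^{itC_V}$. Let $\mathcal B_V$ consist of the elements of $\mathcal N$ that commute with $C_V$. The algebra of the observer is $\mathcal A_V=\Pi\mathcal B_V\Pi$.

A large class of examples is
$$
V=g(q)\,m(T)\,g(q),\qquad \|R-1\|\le2\|g\|_\infty\|g'\|_\infty\sup_t\|m(t)\| .
\tag{5.2}
$$
Here $g$ is real and supported in $I$, with $g,g',g''$ bounded, and $m$ is any bounded measurable function with self-adjoint values in $\mathcal M$. The choice $m(t)=be^{i\omega t}+b^*e^{-i\omega t}$ describes a probe that absorbs and emits quanta of energy $\omega$ at all times. Finitely many internal states of the probe, with a bounded static coupling to the fields, can be included in $\mathcal M$ by passing to the corresponding perturbed KMS state.

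We call a physical vector $\eta$ *running* if the clock spends a finite time in every bounded range of readings:
$$
\int dt\,\|\mathbf 1(|T|\le L)\,e^{-itC_V}\eta\|^2<\infty\quad\text{for all }L .
\tag{5.3}
$$
Let $z$ be the projection onto the closure of the running vectors.

**Theorem.** *Let $V$ be admissible.*

*(a) The projection $z$ is nonzero and central in $\mathcal A_V$, and $z\mathcal A_V$ is a type II$_1$ factor. With the trace normalized by (5.5) below, $S_{\max}(V)=\log\operatorname{tr}z$ satisfies*
$$
0\le S_{\max}(V)-S_{\max}(0)\le\log\big(\gamma\|R\|\big).
$$
*(b) If $R\ge r_0>0$, then $z=\Pi$, and there is a unitary $u$ of $\Pi\mathcal N\Pi$ with $uC_0u^*=C_V$ on the range of $\Pi$. In particular, $\mathcal A_V=u\mathcal A_0u^*$ and $S_{\max}(V)=S_{\max}(0)$.*

The proof has seven steps. The upper bound comes from counting the states available per unit of clock time. The lower bound comes from switching on the interaction at $T\approx0$ and showing that an incoming free clock is completely transmitted.

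**Step 1: the trace.** Conjugation by $e^{iKT}$ identifies $\mathcal B_0$ with the crossed product, with $-q$ in the role of $X$ [3]. With $f_n=\mathbf 1_{[-n,n]}$, the trace (3.1) becomes
$$
\operatorname{tr}_0a=\lim_{n\to\infty}\beta\,\|a^{1/2}(\Omega\otimes e^{-\beta q/2}f_n)\|^2,\qquad
\operatorname{tr}_0\Pi=\beta\int_Ie^{-\beta q}dq .
\tag{5.4}
$$

Call $y\in\mathcal N$ an *intertwiner* for $V$ if $e^{itC_V}y=y\,e^{itC_0}$ for all $t$. Let $\hat z$ be the join of the range projections of all intertwiners.

Let $\mathcal D$ be the commutant of $C_0\oplus C_V$ in the $2\times2$ matrices over $\mathcal N$. Its diagonal corners are $\mathcal B_0$ and $\mathcal B_V$, and its lower off-diagonal corner consists of the intertwiners. The central support of $1\oplus0$ is therefore $1\oplus\hat z$. It follows that $\hat z$ is central in $\mathcal B_V$ and that $(1\oplus\hat z)\mathcal D$ is a II$_\infty$ factor. The trace $\operatorname{tr}_0$ extends uniquely to this factor, and on $\hat z\mathcal B_V$ the extension is characterized by
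$$
\operatorname{tr}(yy^*)=\operatorname{tr}_0(y^*y)\quad\text{for every intertwiner }y .
\tag{5.5}
$$
Equivalent parts of the free and interacting dynamics thus receive the same trace. This fixes the relative additive constant in the entropies.

The algebra $\hat z\mathcal A_V$ is a corner of a II$_\infty$ factor. For (a), it remains to show that $z=\hat z\Pi$ and to bound its trace. Since $1\oplus0$ is an infinite projection in a factor on a separable space, we can write $\hat z\Pi=yy^*$ with a single partially isometric intertwiner.

**Step 2: commutator estimates.** Let $\langle x\rangle=(1+x^2)^{1/2}$ and $w(x)=\langle x\rangle^{-3/4}$. Let $f$ be smooth with $f^{(n)}=O(\langle x\rangle^{-n})$ for every $n\ge0$. For self-adjoint $A$ and bounded $Y$,
$$
\begin{aligned}
&[f(A),Y]=[A,Y]f'(A)+w(A)\,B\,w(A),\qquad \|B\|\le \text{const}\,\|[A,[A,Y]]\|,\\
&\|w(A)^{-1}[w(A),Y]\|\le\text{const}\,\|[A,Y]\| .
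\end{aligned}
\tag{5.6}
$$

These are standard Helffer–Sjöstrand estimates [27], and we recall the proof. For $r=(A-x-iy)^{-1}$,
$$
[r,Y]=-r[A,Y]r=-[A,Y]r^2+r[A,[A,Y]]r^2 .
$$
Take an almost analytic extension $\tilde f$ supported in $|y|\le\langle x\rangle$, with $\bar\partial\tilde f=O(\langle x\rangle^{-4}|y|^3)$. In this region $\|w(A)^{-1}r\|=O(\langle x\rangle^{3/4}/|y|)$. The integrand for $B$ is then $O(\langle x\rangle^{-5/2})$, which is integrable over the region. One applies this first to $f$ cut off at large $|x|$, and then takes a strong limit. For the second line of (5.6), the extension of $w$ gains a factor $\langle x\rangle^{-3/4}$, and the integrand is $O(\langle x\rangle^{-4}|y|)$.

For a Schwartz function $g$, Fourier transformation also gives $\|[g(A),Y]\|\le\text{const}\,\|[A,Y]\|$. This holds as well when $A$ is linear in $T$ and $Y$ is a Lipschitz function of $q$.

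Taking $A=(T-b)/L$ in (5.6), we obtain
$$
i[C_V,f(A)]=L^{-1}R\,f'(A)+L^{-2}\,w(A)\,B\,w(A),
\tag{5.7}
$$
with $B$ bounded uniformly in $b$ and $L$.

This limits the speed of the clock. Let $f$ rise from $0$ to $1$ on $[0,1]$, with $f'=g^2$ and $g\in C_c^\infty$. Put $A_t=(T-\|R\|t-\ell)/\ell$. Then
$$
\frac d{dt}\alpha_t(f(A_t))=\ell^{-1}\alpha_t\big(g(A_t)(R-\|R\|)g(A_t)\big)+O(\ell^{-2})\le O(\ell^{-2}).
$$
Integrating, and repeating the argument for $-T$ and for negative $t$, gives
$$
\alpha_t\big(\mathbf 1(|T|>\|R\||t|+2\ell)\big)\le\mathbf 1(|T|>\ell)+O(|t|/\ell^2).
\tag{5.8}
$$

We will count states in $\hat{\mathcal N}=\hat{\mathcal M}\otimes B(L^2(\mathbb R))$, with trace $\tau=\operatorname{Tr}\otimes\operatorname{Tr}_{L^2}$ and norm $\|a\|_2=\tau(a^*a)^{1/2}$. Suppose $G_1,G_2$ are self-adjoint and affiliated with $\hat{\mathcal N}$, and $J\in\hat{\mathcal N}$ is such that $D=G_1J-JG_2$ is bounded. For $P=\mathbf 1(G_1>E+\delta)$ and $Q=\mathbf 1(G_2\le E)$, differentiation in $s$ shows that
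$$
PJQ=\int_0^\infty ds\;e^{-s(G_1-E)}P\,D\,Q\,e^{s(G_2-E)} .
$$
Consequently,
$$
\|PJQ\|\le\delta^{-1}\|D\|,\qquad\|PJQ\|_2\le\delta^{-1}\|DQ\|_2 .
\tag{5.9}
$$

**Step 3: states per unit clock time.** The operator $H_V=X+C_V=H+q+V$ is affiliated with $\hat{\mathcal N}$ and implements $\alpha_t$ on $\mathcal N$. Put $Q=\Pi\,\mathbf 1(H_V\le E)$ and $F_b=\mathbf 1(|T-b|\le L)$. We claim that
$$
\limsup_{L\to\infty}\ \sup_b\ \frac{\|F_bQ\|_2^2}{2L}\le\frac{\gamma\,e^{\beta E}}{2\pi}\int_Ie^{-\beta q}dq .
\tag{5.10}
$$

First let $h=h_1(q)+h_2(T)$, with $h_1,h_2$ bounded below and $e^{-\beta h_1},e^{-\beta h_2}$ integrable. Let $\{\phi_j\}$ be an eigenbasis of $h$. Then
$$
\begin{aligned}
\tau\big(\mathbf 1(H+h+V\le E)\big)&=e^{\beta E}\sum_j\|e^{-\beta(K+h+V)/2}\,\Omega\otimes\phi_j\|^2\\
&\le\gamma\,e^{\beta E}\operatorname{Tr}_{L^2}e^{-\beta h}
\le\frac{\gamma\,e^{\beta E}}{2\pi}\int e^{-\beta h_1}\int e^{-\beta h_2}.
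\end{aligned}
\tag{5.11}
$$
The equality is (3.2). The first inequality is (3.4) for $\mathcal N$, applied to the vector $\sum_j\Omega\otimes e^{-\beta h/2}\phi_j\otimes\bar\phi_j$. The second is the ordinary Golden–Thompson inequality.

Now fix $\delta>0$ and $\Lambda>1$, and introduce the confining potentials
$$
\varepsilon(q)=q+\Lambda\operatorname{dist}(q,I),\qquad \mathcal U(x)=\Lambda\operatorname{dist}(x,[-1-\delta,1+\delta]).
$$
Choose a smooth $\chi$ with $0\le\chi\le1$, equal to $1$ on $[-1,1]$ and supported where $\mathcal U=0$. Set
$$
G_\mu=H+\varepsilon(q)+\mu T^2+V,\qquad Q_\mu=\mathbf 1(G_\mu\le E+\delta),\qquad n_\mu=\sup_b\|F_bQ_\mu\|_2 .
$$
The regulator $\mu>0$ makes $n_\mu$ finite, by (5.11).

With $A=(T-b)/L$ and $Y=\varepsilon(q)+V$, we have
$$
(G_\mu+\mathcal U(A))\chi(A)-\chi(A)G_\mu=[Y,\chi(A)]=:D .
$$
The operator $D(A+i)=[Y,\chi(A)(A+i)]-\chi(A)[Y,A]$ has norm $O(1/L)$. Dividing the $T$ axis into intervals of length $2L$ shows that $\|(A+i)^{-1}Q_\mu\|_2\le\text{const}\cdot n_\mu$. Hence (5.9) gives
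$$
\|F_bQ_\mu\|_2\le\|\chi(A)Q_\mu\|_2\le\|\mathbf 1(G_\mu+\mathcal U(A)\le E+2\delta)\|_2+\frac{c_0\,n_\mu}{L},
$$
with $c_0$ independent of $b$, $L$ and $\mu$. Take the supremum over $b$ and use (5.11). For $L>c_0$,
$$
\Big(1-\frac{c_0}L\Big)^2n_\mu^2\le\frac{\gamma\,e^{\beta(E+2\delta)}}{2\pi}\,L\int e^{-\beta\varepsilon}\int e^{-\beta\,\mathcal U}.
\tag{5.12}
$$

As $\mu\to0$, $G_\mu\to G_0$ in the strong resolvent sense. The operator $G_0$ commutes with $\Pi$ and equals $H_V$ on its range. Choose a continuous $g$ with $\mathbf 1_{(-\infty,E]}\le g\le\mathbf 1_{(-\infty,E+\delta]}$. Lower semicontinuity of the trace gives
$$
\|F_bQ\|_2\le\|F_b\,g(G_0)\|_2\le\liminf_{\mu\to0}n_\mu .
$$
Let $L\to\infty$ in (5.12), and then $\Lambda\to\infty$ and $\delta\to0$. This proves (5.10).

From now on $w$ stands for $w(T)$. Since $\sum_n\langle n\rangle^{-3/2}$ converges, (5.10) implies
$$
\|wQ\|_2<\infty .
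\tag{5.13}
$$

**Step 4: the running sector.** Let $y=\Pi y$ be a partially isometric intertwiner, and consider
$$
\xi=y\,\mathbf 1(H_0\le E)\,\big(a\otimes|f\rangle\langle g|\big),
\tag{5.14}
$$
where $H_0=H+q$, $a\in\hat{\mathcal M}$ is a contraction, $f,g\in L^2(\mathbb R)$, $|f(q)|\le1$ and $\|g\|=1$. We have $\int dt\,e^{-itq}|f\rangle\langle f|e^{itq}=2\pi|f(q)|^2$, and therefore $\int dt\,e^{-itH_V}\xi\xi^*e^{itH_V}\le2\pi Q$. It follows that
$$
\int dt\,\|G\,e^{-itH_V}\xi\|_2^2\le2\pi\|GQ\|_2^2\qquad\text{for all }G\in\hat{\mathcal N}.
\tag{5.15}
$$
The vectors (5.14) with $\operatorname{Tr}a^*a<\infty$ span a dense subspace of $yL^2(\hat{\mathcal N})$.

Choose $yy^*=\hat z\Pi$ and $G=w$. By (5.13), the form $\int\alpha_t(w^2)\,dt$ is finite on a dense subspace of the range of $\hat z\Pi$. This form is an increasing limit of elements of $\mathcal N$, so the projection onto the closure of its domain lies in $\mathcal N$ and is the same in every faithful normal representation. Vectors in its domain satisfy (5.3). Hence $\hat z\Pi\le z$.

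For the converse, fix $L$. Let $e_n\in\mathcal B_V$ be the spectral projection of the form $\int\alpha_t(F_0)\,dt$ for the interval $[0,n]$. Represent vectors as $\mathcal H$-valued functions of $T$. For $g\in L^2(\mathbb R)$ define
$$
(y_g^*\eta)(t)=e^{-itK}\,\langle g|\,F_0\,e_n\,e^{itC_V}\eta,
\tag{5.16}
$$
where $\langle g|$ is the partial inner product on the clock.

This operator is bounded by $\sqrt n\,\|g\|$. It commutes with $\mathcal M'$, because $e^{-itK}F_0e_ne^{itC_V}\in\mathcal N$. It satisfies $y_g^*e^{-isC_V}=e^{-isC_0}y_g^*$, because $e^{-isq}$ translates $t$ by $s$. Thus $y_g$ is an intertwiner, and $y_g^*(1-\hat z)=0$.

The right side of (5.16) is continuous in $t$, so evaluating at $t=0$ gives $F_0e_n(1-\hat z)=0$. If $\eta$ is running, then $e_n\eta\to\eta$. Since $\hat z$ commutes with $e_n$, we find $F_0(1-\hat z)\eta=0$ for every $L$. This proves that $z=\hat z\Pi$.

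**Step 5: the upper bound.** In (5.14) take $yy^*=z$, $a=1$, $f=f_n$ and $E=0$. The projection $y^*y$ commutes with $C_0$, so (3.2), (5.4) and (5.5) give
$$
\|\xi\|_2^2=\|y(\Omega\otimes e^{-\beta q/2}f_n)\|^2\ \longrightarrow\ \beta^{-1}\operatorname{tr}z\qquad(n\to\infty).
\tag{5.17}
$$
Fix $n$ and use (5.8) with $\ell=L^{2/3}$. As $L\to\infty$,
$$
\|F_0\,e^{-itH_V}\xi\|_2^2\ge\|\xi\|_2^2-o(1)\quad\text{uniformly for }|t|\le(L-2\ell)/\|R\| .
$$
Insert this into (5.15) with $G=F_0$, divide by $2L$, and apply (5.10). We obtain $\|\xi\|_2^2\le\gamma\|R\|\int_Ie^{-\beta q}dq$. By (5.17),
$$
\operatorname{tr}z\le\gamma\,\|R\|\operatorname{tr}_0\Pi<\infty .
\tag{5.18}
$$

**Step 6: the lower bound.** The interaction need not decay in $T$, so we cannot compare $C_V$ with $C_0$ directly at large times. Instead we introduce a constraint that interpolates between them.

Let $\theta$ increase from $0$ to $1$, with $\theta'$ a Schwartz function whose Fourier transform is supported in $[-1,1]$. We also write $\theta$ for $\theta(T)$. This operator changes $q$ by at most $1$. Let $\Pi_j$ project onto $q\in I+[-j,j]$, and set
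$$
V^\natural=\theta V\theta,\qquad C^\natural=C_0+V^\natural .
$$
Then $V^\natural$ is admissible for $I+[-1,1]$, and $C_0$, $C^\natural$ and $C_V$ all commute with $\Pi_1$.

Call an operator *short range* if it equals $wBw$ with $B\in\mathcal N$. By (5.6), $w^{\mp1}Yw^{\pm1}$ is bounded for $Y=V$ and $Y=R$. The product of $V$ or $R$ with a Schwartz function of $T$ is therefore short range. By (5.7), so are $[C_V,\theta]$ and $[V,\theta]$. Since $\theta(1-\theta)$ is a Schwartz function, both of the following are short range:
$$
\begin{aligned}
C_V\theta-\theta C^\natural&=-i\theta'+(1-\theta^2)\theta V+(1-\theta^2)[V,\theta],\\
C_0(1-\theta)-(1-\theta)C^\natural&=i\theta'-(1-\theta)\theta V\theta .
\end{aligned}
\tag{5.19}
$$

If $\eta$ has compact support in $T$, then $\|V^\natural e^{-itC_0}\eta\|\le\|V\|\,\|\theta(T+t)\eta\|$, which is integrable as $t\to-\infty$. Hence the strong limit
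$$
\Gamma_-=\lim_{t\to-\infty}e^{itC^\natural}e^{-itC_0}
$$
exists. It is an isometric intertwiner for $V^\natural$ and commutes with $\Pi_1$. Put $y=\Gamma_-\Pi_1$. We claim that
$$
e^{itC_V}\,\theta\,e^{-itC^\natural}y\quad\text{and}\quad e^{itC_0}(1-\theta)\,e^{-itC^\natural}y\quad\text{converge strongly as }t\to+\infty .
\tag{5.20}
$$

We use Pearson's argument [17, 18]. Let $(G_1,J)$ be either $(H_V,\theta)$ or $(H_0,1-\theta)$, and let $G_2=H_{V^\natural}$. By (5.19), $G_1J-JG_2=wBw$. The families in (5.20) are bounded, so it suffices to prove that $e^{itG_1}Je^{-itG_2}\xi$ converges in $L^2(\hat{\mathcal N})$ for the square-integrable vectors (5.14) built from $y$.

Put $Q_1=\Pi_2\mathbf 1(G_1\le E_1)$ and $Q_2=\Pi_1\mathbf 1(G_2\le E)$. Then $\xi=Q_2\xi$ and $JQ_2=\Pi_2JQ_2$. By (5.9), $\|JQ_2-Q_1JQ_2\|\to0$ as $E_1\to\infty$. We may therefore replace $J$ by $Q_1JQ_2$. Define
$$
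\mathcal W(t)=e^{itG_1}Q_1JQ_2\,e^{-itG_2},\qquad \mathcal W'(t)=i\,e^{itG_1}D_1^*D_2\,e^{-itG_2},
$$
where $D_1=wQ_1$ and $D_2=BwQ_2$. Both have finite $\|\cdot\|_2$ norm, by (5.13) applied to the enlarged windows.

Fix $s$ and $t$. Put $Y=\mathcal W(t)-\mathcal W(s)$, $\xi_r=e^{-irG_2}\xi$ and
$$
\Phi(r)=\|Y\xi_r\|_2^2=\|(\mathcal W(t+r)-\mathcal W(s+r))\xi\|_2^2 .
$$
We have $\|Y\|\le2$ and $\|Y\|_2\le|t-s|\,\|D_1^*D_2\|_2<\infty$. By (5.15), $\Phi$ is integrable, so $\Phi(0)\le\int_0^\infty|\Phi'|$. Differentiating the second expression for $\Phi$ gives
$$
|\Phi'(r)|\le2\sum_{p=s,t}\|D_1e^{-ipG_1}Y\xi_r\|_2\,\|D_2\,\xi_{p+r}\|_2 .
$$
The Cauchy–Schwarz inequality and (5.15) now yield
$$
\Phi(0)\le4\sqrt{2\pi}\,\|D_1\|_2\sum_{p=s,t}\Big(\int_p^\infty\|D_2\,\xi_r\|_2^2\,dr\Big)^{1/2}.
$$
By (5.15) again, the right side tends to zero as $s,t\to\infty$. This proves (5.20).

Next we show that nothing is reflected. By the second limit in (5.20), for each vector $\eta$ there is a vector $\eta'$ with
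$$
(1-\theta)e^{-itC^\natural}y\eta-e^{-itC_0}\eta'\to0 .
$$
The free clock only moves forward, so $(1-\theta)e^{-itC_0}\eta'\to0$. Hence $(1-\theta)^2e^{-itC^\natural}y\eta\to0$. Taking the inner product with $e^{-itC^\natural}y\eta$ shows that $(1-\theta)e^{-itC^\natural}y\eta\to0$.

The first limit in (5.20) therefore equals $\Gamma=\lim_{t\to+\infty}e^{itC_V}e^{-itC^\natural}y$. This is an intertwiner for $V$, with $\Gamma^*\Gamma=\Pi_1$ and $\Gamma\Gamma^*\le\hat z\Pi_1$. So $\operatorname{tr}(\hat z\Pi_1)\ge\operatorname{tr}_0\Pi_1$.

Finally, $V$ vanishes on the range of $\Pi_1-\Pi$, so this projection is itself an intertwiner. It lies under $\hat z$ and has the same finite trace for $\operatorname{tr}$ and $\operatorname{tr}_0$. Subtracting it gives
$$
\operatorname{tr}z\ge\operatorname{tr}_0\Pi>0 .
\tag{5.21}
$$
Together with Steps 1 and 4 and (5.18), this proves (a).

**Step 7: positive clock rate.** Assume $R\ge r_0$, with $0<r_0\le1$. The rate for $V^\natural$ is $1-\theta^2+\theta R\theta$, which is also at least $r_0$. Let $C$ be any of $C_0$, $C^\natural$, $C_V$, with rate $R_C$. Let $f(x)=\int_{-\infty}^x\langle x'\rangle^{-3/2}dx'$ and $A=T/L$. By (5.6) and (5.7), for a fixed large $L$,
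$$
i[C,f(A)]=\frac1L\,w(A)\big(R_C+O(1/L)\big)w(A)\ge\frac{r_0}{2L}\,w(A)^2 .
\tag{5.22}
$$
Since $f$ is bounded, integration in time gives
$$
\int dt\,\|w\,e^{-itC}\eta\|^2\le\text{const}\,\|\eta\|^2 .
\tag{5.23}
$$
Suppose that $C'$ is also one of the three constraints and that $C'J-JC$ is short range. By (5.23) and the Cauchy–Schwarz inequality, the change in $e^{itC'}Je^{-itC}\eta$ between times $s$ and $t$ has norm at most $\text{const}\,(\int_s^t\|we^{-irC}\eta\|^2dr)^{1/2}$. This family therefore converges as $t\to\pm\infty$, which is Kato's argument [16].

In particular, $P_+=\lim_{t\to+\infty}e^{itC}\theta e^{-itC}$ exists. We show that $P_+=1$. For each $\eta$, (5.23) provides times $t_n\to\infty$ with $we^{-it_nC}\eta\to0$. The same then holds with $w$ replaced by any continuous function of $T$ that vanishes at infinity.

Applied to $\theta-\theta^2$, this shows that $P_+$ is a projection. If $P_+\eta=0$, apply it to $f(A)-f(\infty)\theta$. The expectation of $f(A)$ in $e^{-it_nC}\eta$ then tends to zero. By (5.22) this expectation is nondecreasing in time, and $f>0$, so $\eta=0$. Thus $P_+=1$. The same argument with $f(\infty)-f$ shows that $e^{itC}\theta e^{-itC}\to0$ as $t\to-\infty$.

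We can therefore insert $\theta$ in wave operators at $t\to+\infty$, and $1-\theta$ at $t\to-\infty$. By (5.19) and its adjoint, the limits $\Gamma_-$ and
$$
\Gamma_+=\lim_{t\to+\infty}e^{itC_V}e^{-itC^\natural}
$$
exist, and so do the limits with the two constraints exchanged. Both operators are thus unitary.

The product $\Gamma_+\Gamma_-$ is a unitary intertwiner for $V$ that commutes with $\Pi_1$. Hence $\hat z=1$ and $\operatorname{tr}\Pi_1=\operatorname{tr}_0\Pi_1$. Subtracting $\Pi_1-\Pi$ as before gives $\operatorname{tr}\Pi=\operatorname{tr}_0\Pi$. The projections $\Pi\oplus0$ and $0\oplus\Pi$ have the same finite trace in the factor $\mathcal D$, so they are equivalent. The partial isometry between them is the required $u$. This proves (b). $\square$

**The theorem is sharp.** It is enough to consider $V=\epsilon(q)-q$, with $\epsilon$ continuous and equal to $q$ outside a compact subset of the interior of $I$. Then $R=\epsilon'(q)$. Suppose that, up to a null set, $I$ is a countable union of intervals on each of which $\epsilon'$ is continuous and nonzero. On each interval the change of variable $q\mapsto\epsilon(q)$ gives an intertwiner. By Step 1, which does not use the commutator conditions, $\mathcal A_V$ is a factor and
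$$
\operatorname{tr}\Pi=\beta\int_I dq\;e^{-\beta\epsilon(q)}\,|\epsilon'(q)| .
\tag{5.24}
$$

First, fix $r>1$. Let $\epsilon$ be a smooth zigzag that is uniformly close to $q$, with $|\epsilon'|\le r$ everywhere and $|\epsilon'|=r$ on most of $I$. As the zigzag becomes finer, $\gamma\to1$ and $\operatorname{tr}\Pi/\operatorname{tr}_0\Pi\to r=\|R\|$. The upper bound in (a) is therefore optimal. The lower bound is attained, by (b).

Second, let $\epsilon$ be smooth and nondecreasing, and constant on a subinterval $I'$. Then $R\ge0$, but $\mathcal A_V$ contains $B(L^2(I'))$ and is not finite. So strict positivity is needed in (b), and the restriction to the running sector is needed in (a).

Third, let $\epsilon$ be uniformly close to $q$, with countably many linear pieces of nonzero slope and infinite total variation. Then (5.24) diverges. Without the commutator conditions, a perturbation of arbitrarily small norm can make $\mathcal A_V$ a type II$_\infty$ factor.

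## 6 Conclusions and outlook

Both transitions proposed in [4] survive the inclusion of matter. For the $T\overline T$ cutoff, boundedness of the stress tensor is replaced by the exact criterion (4.3), which for conformal matter becomes $1+f>0$.

For the infalling observer, absorption through an admissible interaction cannot make the running sector type II$_\infty$, and it cannot remove that sector either. While the clock rate stays positive, the whole algebra is unitarily equivalent to the free one and has the same maximal entropy. These are properties of the algebra, so they do not require the probe to be in an equilibrium state. They also apply to the de Sitter observer of [3].

Several questions remain.

First, our interactions are bounded. Couplings linear in a bosonic field are not covered, and treating them would require relative bounds in Steps 2 and 3.

Second, when the clock rate is not positive we have not classified the complementary summand $(\Pi-z)\mathcal A_V$. The second example in Sec. 5 shows that it need not be finite.

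Third, we took the operator condition (4.2) and the clock description of the probe as the definitions of the two models. We have not derived them from a microscopic boundary theory.

Finally, the analysis is semiclassical. At finite gravitational coupling the JT algebras are not hyperfinite [14], unlike the usual crossed products. We do not know whether the maximal entropy remains independent of the interaction in that regime.
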